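# Exact stability boundaries for dense memories in attractor neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractor network can recall a memory only if that memory is a stable fixed point. For dense, graded patterns stored with minimum-norm weights, Cohen and Lengyel reported that all memories lose stability together. They estimated the critical load from a Gaussian surrogate of the Jacobian and two assumed eigenvectors. Here we solve their dense-pattern model in the limit of many neurons, with proofs, both with and without self-couplings. For sublinear and softplus activation functions, the largest real parts of the eigenvalues of all Jacobians converge to one number, given by a scalar self-consistency equation and a 2×2 determinant. This proves the all-or-none transition and locates it exactly. The solution differs from the earlier estimate at leading order. The edge of the bulk is independent of the neuronal threshold, the outliers are coupled and depend on the load, and removing self-couplings strictly raises the load that the bulk tolerates. For supralinear activation functions, every memory is unstable at every positive load. For softplus neurons with a negative threshold, the critical load approaches the storage capacity as patterns become more variable.

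**Significance statement.** Embedding a memory in a circuit does not guarantee that the circuit can return to it. We determine exactly when it can, after small perturbations, in a model with graded, log-normally distributed firing rates. The answer identifies which properties of single neurons limit the number of usable memories.

auto-associative memory | attractor networks | dynamical stability | pseudo-inverse rule | random matrices

---

The stability of stored patterns is well understood when the dynamics descend an energy function, as in the Hopfield model and the pseudo-inverse rule for binary neurons [1–3]. Sufficient conditions are also known for firing-rate networks with two-level patterns [4]. Capacity calculations cover graded patterns and asymmetric weights, but count fixed points whether or not they are stable [5, 6].

Cohen and Lengyel [7] addressed this gap and identified a critical load for stability below the storage capacity. Their theory is an approximation. It replaces the Jacobian by a matrix built from independent Gaussian pairs, whose spectrum was derived in [8] under a no-outlier conjecture. It then adds two outliers from assumed eigenvectors, one of them subject to an arbitrary correlation cutoff. It also neglects the model's zero-diagonal constraint. The authors note regimes in which it predicts stability that their simulations do not show.

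Here we remove these approximations. We keep the dependence of the Jacobian on the recalled pattern, the deterministic relation between rates and voltages, and the diagonal constraint. We prove both stability and instability, simultaneously for all stored patterns.

## Network model for dense memories

Following [7], we consider $N$ neurons with rate dynamics

$$\tau\dot{\mathbf r}=-\mathbf r+g(W\mathbf r-\theta),\qquad g(x)=\Big[\frac\sigma\pi\ln\big(1+e^{\pi x/\sigma}\big)\Big]^n, \tag{1}$$

where $n,\sigma>0$. The case $n=1$ is the softplus function. A neuron firing at rate $r$ has voltage $v$ and gain $d$ given by

$$v=\psi(r)=\theta+r^{1/n}+\frac\sigma\pi\ln\big(1-e^{-\pi r^{1/n}/\sigma}\big),\qquad d=\frac1{\psi'(r)}=n\,r^{1-1/n}\big(1-e^{-\pi r^{1/n}/\sigma}\big). \tag{2}$$

The $P=\lfloor\alpha N\rfloor$ memories, with $0<\alpha<1$, are the columns of a matrix $R$. Its entries are i.i.d. log-normal, with mean $m$ and variance $c_{rr}>0$. Let $V=\psi(R)$ entrywise, $R^\dagger=(R^TR)^{-1}R^T$ and $\Pi=RR^\dagger$. The minimum-norm solutions of $WR=V$ are [7]

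$$W=VR^\dagger-\Gamma(I-\Pi), \tag{3}$$

with $\Gamma$ diagonal. The **pseudo-inverse rule** has $\Gamma=0$. The **zero-diagonal rule** forbids self-couplings and has $\Gamma_{ii}=(VR^\dagger)_{ii}/(1-\Pi_{ii})$.

The Jacobian at memory $\mu$ is $-I+D_\mu W$, where $D_\mu=\mathrm{diag}\,d(R_{i\mu})$. We write $\lambda_\mu$ for the largest real part of its eigenvalues. An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $N$.

With $\langle\cdot\rangle$ denoting the average over $r$, define

$$b=\frac{\mathrm{Cov}(r,v)}{c_{rr}}>0,\qquad s^2=\frac{\mathrm{Var}(v-br)}{c_{rr}}>0,\qquad \omega=\frac{\langle v\rangle}{m}. \tag{4}$$

The threshold enters only through $\omega$. The learning rule enters through

$$\gamma=\begin{cases}0&\text{(pseudo-inverse)}\\ b\alpha/(1-\alpha)&\text{(zero-diagonal),}\end{cases}\qquad \beta=b+\gamma,\qquad w=\alpha\beta-\gamma. \tag{5}$$

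The limiting self-coupling $w$ equals $\alpha b$ for the first rule and $0$ for the second.

## Exact theory of stability

We first take $n\le1$, so that the gain is bounded by $d_+=\sup d$. Let $z$ be a candidate eigenvalue of $D_\mu W$. A perturbed neuron acts back on itself through the network, much as in self-consistent signal-to-noise analysis [9]. Its effective self-coupling $u=u(z)$ solves

$$(u+\gamma)\Big\langle\frac{z-bd}{z-ud}\Big\rangle=\alpha\beta,\qquad u(\infty)=w. \tag{6}$$

The remaining input fluctuates across neurons. One pass around the recurrent loop multiplies its variance by

$$\Lambda(z)=\frac{|u+\gamma|^2}{\alpha\beta^2}\Big\langle\frac{|z-bd|^2+s^2d^2}{|z-ud|^2}\Big\rangle. \tag{7}$$

As real $z$ decreases from infinity, $\Lambda$ rises from $\alpha$ and reaches $1$ at a point $x_{\rm B}>0$. This is the edge of the bulk. The function $u$ is analytic on $\mathrm{Re}\,z\ge x_{\rm B}$, and there $\Lambda(z)\le\Lambda(\mathrm{Re}\,z)$ (Methods 1).

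The uniform vector and the recalled pattern span two special directions. They contribute the determinant

$$\Delta(z)=\frac1{c_{rr}}\det\left\langle\frac1{z-ud}\begin{pmatrix}z-\omega d& zr-dv\\ r(z-\omega d)& r(zr-dv)\end{pmatrix}\right\rangle. \tag{8}$$

It tends to $1$ at infinity, so it has finitely many zeros with $\mathrm{Re}\,z\ge x_{\rm B}$.

**Result 1 (all or none).** *Let $n\le1$, and for either rule define*

$$\lambda=-1+\max\Big(\{x_{\rm B}\}\cup\{\mathrm{Re}\,z:\ \Delta(z)=0,\ \mathrm{Re}\,z>x_{\rm B}\}\Big). \tag{9}$$

*For every $\eta>0$, w.o.p. $|\lambda_\mu-\lambda|\le\eta$ for all $\mu=1,\dots,P$. Thus all memories are stable if $\lambda<0$, and all are unstable if $\lambda>0$.*

The proof is in Methods 4–5 and Appendices A–B.

## Phase boundaries

The condition $x_{\rm B}<1$ reduces to one equation in one unknown. Define

$$\rho(u)=\frac{\langle 1/(1-ud)\rangle}{\langle d/(1-ud)\rangle},\qquad \chi(u)=-\rho'(u),\qquad \mathcal D(u)=(b-u)^2\chi+s^2(1+\chi). \tag{10}$$

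Set $H=\rho(u)$ for the pseudo-inverse rule and $H=b$ for the zero-diagonal rule.

**Result 2 (critical load of the bulk).** *Let $n\le1$. If $b\langle d\rangle\ge1$, then $x_{\rm B}>1$ at every load. Otherwise the equations*

$$u_*\mathcal D=H\,(b-u_*)(\rho-b),\qquad \frac{\alpha_{\rm B}}{1-\alpha_{\rm B}}=\frac{(\rho-b)^2}{\mathcal D}, \tag{11}$$

*with all functions evaluated at $u_*$, have a unique solution with $0<u_*<1/d_+$. We have $x_{\rm B}<1$ for $\alpha<\alpha_{\rm B}$ and $x_{\rm B}>1$ for $\alpha>\alpha_{\rm B}$. The load $\alpha_{\rm B}$ is independent of $\theta$, and is strictly larger for the zero-diagonal rule.*

The proof is in Methods 2. In our notation, the bulk estimate of [7] reads

$$\frac{\alpha}{1-\alpha}=\frac{(\rho(0)-b)^2}{\mathcal D(0)+\langle v\rangle^2\chi(0)/c_{rr}}. \tag{12}$$

It correctly identifies the onset condition $b\langle d\rangle<1$. However, it sets the self-coupling to zero and contains an extra term in the denominator. That term drives the estimate to zero as $\theta\to-\infty$, whereas the true $\alpha_{\rm B}$ does not change.

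The outliers also differ. As $\alpha\to0$ we have $u\to0$, and Eq. 8 becomes

$$z^2\Delta=\big(z-\omega\langle d\rangle\big)\Big(z-\frac{\mathrm{Cov}(r,dv)}{c_{rr}}\Big)+\omega\,\frac{\mathrm{Cov}(r,d)}{c_{rr}}\big(mz-\langle dv\rangle\big). \tag{13}$$

The two factors of the first term give the outliers $1+\lambda_{\rm ave}$ and $1+\lambda_{\rm mem}$ of [7]. The second term couples them even at vanishing load. At positive load they also move with $u$.

Subtracting $m$ times the first column of Eq. 8 from the second shows that $\Delta$ is affine in $\theta$. The sufficient condition for instability $\Delta(1)<0$ is therefore an explicit linear inequality on the threshold.

Stability is first lost at $\alpha_{\rm S}=\min(\alpha_{\rm B},\alpha_{\rm O})$. Here $\alpha_{\rm O}$ is the infimum of the loads below $\alpha_{\rm B}$ at which $\Delta$ has a zero with $\mathrm{Re}\,z\ge1$, and is infinite if there are none.

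## Optimal parameters

For $n>1$ the gain is unbounded. A single neuron with a very high gain then destabilizes a memory.

**Result 3 (supralinear neurons).** *Let $n>1$ and $0<\alpha<1$, and let $d_*^\mu$ be the largest gain in pattern $\mu$. For either rule, w.o.p. every memory is unstable. More precisely, $d_*^\mu\to\infty$, and uniformly in $\mu$,*

$$\lambda_\mu\ge(1-o(1))\times\begin{cases}\alpha b\,d_*^\mu&\text{(pseudo-inverse)}\\ \sqrt{\gamma b\langle d\rangle\,d_*^\mu}&\text{(zero-diagonal).}\end{cases}$$

The proof is in Methods 6. This mechanism is absent from [7], whose criteria involve only averages that vary continuously across $n=1$. The largest gain grows only as $\exp(O(\sqrt{\ln N}))$, so small networks with $n$ slightly above $1$ may still be stable.

At $n=1$, the gap between stability and the storage capacity $\alpha_{\rm C}=1$ can be closed.

**Result 4 (highly variable patterns).** *Let $n=1$, and fix $\sigma$, $m$, $\theta\neq0$ and any $\alpha<1$. For either rule and all sufficiently large $c_{rr}$, we have $\lambda<0$ if $\theta<0$, and $\lambda>0$ if $\theta>0$.*

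The proof is in Methods 3. This establishes, in a sharp form, the benefit of variable patterns and negative thresholds reported in [7].

## Discussion

Results 1 and 3 decide the large-$N$ stability of dense memories throughout the model of [7], except on the boundary $\lambda=0$. They separate three ways in which recall fails. The bulk instability depends on the load and the shape of the activation function. The outlier instability depends additionally on the threshold. The supralinear instability depends on the upper tail of the rate distribution.

The advantage of removing self-couplings parallels that found for binary neurons by Kanter and Sompolinsky [3]. Spectra of structured non-normal networks were studied by Ahmadian, Fumarola and Miller [10], and low-rank outliers by Tao [11]. Those works start from a deterministic matrix plus independent noise. In the present problem, the weights and gains are functions of the same patterns.

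Our proofs use linearization [12] and the comparison theorems of [13, 14]. The Fock-space calculation follows ideas of Lehner [15]. Collins et al. [16] characterize the invertibility of semicircular pencils by a positive-map condition of the same kind as $\Lambda<1$. The iteration in Methods 1 is a subordination iteration from free probability [17].

Several questions remain open. We do not treat exactly sparse patterns ($\sigma=0$), basins of attraction or finite-size corrections, and we report no simulations. We have also not excluded that an unstable outlier returns to the stable half-plane at a higher load below $\alpha_{\rm B}$. Equation 9 applies at each load regardless.

## Materials and methods

### 1. Solution of the self-consistency equation

Let $n\le1$. Then $b>1/d_+$, because $b$ is a weighted mean of difference quotients of $\psi$. Also,

$$\langle(d_+-d)^{-2}\rangle=\infty. \tag{14}$$

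For $n<1$ this holds because the smooth function $d$ has an interior maximum. For $n=1$ the average equals $\langle e^{2\pi r/\sigma}\rangle$.

Kaluza's theorem [18] states that if a power series has constant term $1$ and positive log-convex coefficients, then all nonconstant coefficients of its reciprocal are nonpositive. The moments $\langle d^{j+1}\rangle/\langle d\rangle$ are log-convex, and $\rho(\zeta)=\zeta+1/\langle d/(1-\zeta d)\rangle$. Hence

$$\rho(\zeta)=\frac1{\langle d\rangle}-\sum_{j\ge1}\rho_j\zeta^j,\qquad \rho_j\ge0,\qquad |\zeta|<1/d_+, \tag{15}$$

with $\rho_1=\mathrm{Var}\,d/\langle d\rangle^2>0$.

Write $\tilde d=d/(z-ud)$, $\zeta=u/z$ and $G=\langle\tilde d\rangle=1/(z\rho(\zeta)-u)$. Put $\kappa=\alpha(1-\alpha)\beta^2$ and $w'=b-\gamma-w$. The average in Eq. 6 equals $1-(b-u)G$, and $(u+\gamma)(b-u)=\kappa-(u-w)(u-w')$. Equation 6 is therefore equivalent to each of

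$$u-w=(u+\gamma)(b-u)G,\qquad u=T_z(u):=w+\frac{\kappa}{z\rho(u/z)-w'}. \tag{16}$$

Splitting the average in Eq. 7 into a squared mean and a variance gives

$$\Lambda=\alpha+\frac1{\alpha\beta^2}\Big[|u-w|^2\,\frac{\mathrm{Var}\,\tilde d}{|G|^2}+s^2|u+\gamma|^2\langle|\tilde d|^2\rangle\Big]. \tag{17}$$

By partial fractions and Eq. 15,

$$\frac{\mathrm{Var}\,\tilde d}{|G|^2}=-\frac{\rho(\zeta)-\rho(\bar\zeta)}{\zeta-\bar\zeta}\le\chi(|\zeta|), \tag{18}$$

with equality for $\zeta\ge0$.

Call a real pair $(x,u_x)$ *regular* if it solves Eq. 6 with $w<u_x<\min(b,x/d_+)$ and $\Lambda\le1$. Every large $x$ belongs to such a pair, since $T_x$ then has a fixed point just above $w$ with $\Lambda$ close to $\alpha$.

Fix a regular pair, and let $\mathrm{Re}\,z\ge x$ and $|u-w|\le u_x-w$. Since $w\ge0$, we have $|u|\le u_x$. Equation 15 gives

$$\mathrm{Re}\,[z\rho(u/z)]-w'\ \ge\ x\rho(u_x/x)-w'=\frac{\kappa}{u_x-w}>0.$$

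Thus $T_z$ maps this disc of $u$ values into itself. By Eq. 17 and $s>0$,

$$|T_z'(u)|\le\frac{(u_x-w)^2\chi(u_x/x)}{\kappa}<\frac{\Lambda(x)-\alpha}{1-\alpha}\le1.$$

So $T_z$ has a unique fixed point $u(z)$ in the disc. By the implicit function theorem, it is analytic in a neighborhood of the closed half-plane.

Every factor in Eq. 17 is bounded by its value at $(x,u_x)$, so $\Lambda(z)\le\Lambda(x)$. On the real axis, all larger points are regular and $u$ is nonincreasing. Moreover $\Lambda'<0$, because $\langle\tilde d^2\rangle$ has a negative derivative and the other factors are nonincreasing.

Let $x_{\rm B}$ be the infimum of the regular points. It is positive because $\Lambda\ge\alpha s^2\langle d^2\rangle/x^2$. As $x\downarrow x_{\rm B}$, the average $\langle\tilde d^2\rangle$ stays bounded. Equation 14 and Fatou's lemma then give $u(x_{\rm B})<x_{\rm B}/d_+$, and Eq. 16 gives $u(x_{\rm B})<b$. Hence $x_{\rm B}$ is regular. Finally $\Lambda(x_{\rm B})=1$, since otherwise the solution would continue further left.

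In particular, $|z-ud|$, $|b-u|$ and, by Eq. 6, $|u+\gamma|$ are bounded away from zero on $\mathrm{Re}\,z\ge x_{\rm B}$. Near the edge, $1-\Lambda(x)$ is comparable to $x-x_{\rm B}$.

### 2. Critical load of the bulk

At $z=1$ and $0<u<1/d_+$, Eqs. 6 and 7 become

$$\frac\alpha{1-\alpha}=q(u):=\frac{u(\rho-b)}{H(b-u)},\qquad \Lambda=\alpha\Big(1+\frac1{\Xi(u)}\Big),\qquad \Xi=\frac{(\rho-b)^2}{\mathcal D}.$$

Thus $\Lambda\le1$ means $q\le\Xi$. Equivalently $\Psi(u)\ge0$, where

$$\Psi=\Psi_0-\frac{s^2u(1+\chi)}{b-u},\qquad \Psi_0=H(\rho-b)-u(b-u)\chi.$$

For both rules, $H>u$ and

$$\Psi_0'=-2\chi(H-u)-u(b-u)\chi'<0,\qquad \frac{q'}q=\frac{b\,\Psi_0}{Hu(b-u)(\rho-b)}.$$

So $\Psi$ is strictly decreasing, and $q$ is increasing wherever $\Psi\ge0$.

The function $\Psi$ is negative near $1/d_+$. If $G$ stays bounded there, then $\chi\to\infty$ by Eq. 14. Otherwise $\rho\to1/d_+<b$. Since $\Psi(0)$ has the sign of $1-b\langle d\rangle$, a positive root $u_*$ exists exactly when $b\langle d\rangle<1$, and it is unique.

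It follows that $x=1$ is regular exactly for $0<\alpha/(1-\alpha)\le q(u_*)$, with $\Lambda(1)=1$ only at the endpoint. This proves Eq. 11. None of these quantities involves $\theta$.

To compare the rules, let $u_0$ be the zero-diagonal root and $u_1$ the pseudo-inverse root. The two functions $\Psi$ differ by $(\rho-b)^2$, so $u_0<u_1$. On $[u_0,u_1]$ we have $\rho>b$ and $u\mathcal D\ge b(b-u)(\rho-b)$, hence $\mathcal D>(b-u)(\rho-b)$. Therefore

$$(\ln\Xi)'\le-\frac{2\chi}{\rho-b}+\frac{2(b-u)\chi}{\mathcal D}<0,$$

and $\Xi(u_0)>\Xi(u_1)$. This completes the proof of Result 2.

### 3. Highly variable patterns

Let $n=1$, and rescale rates and voltages so that $\sigma=\pi$. Then $d=1-e^{-r}$ and $v=\theta+r+\ln d$.

As $c=c_{rr}\to\infty$, the log-normal moments give $\epsilon:=\langle\sqrt r\rangle=O(c^{-1/8})$ and $\langle\ln^2d\rangle=O(\ln^2c)$. Hence $b\to1$, $s\to0$ and $\omega=O(\ln c)$. Each of the functions $d$, $re^{-r}$, $r^2e^{-r}$, $d|\ln d|$ and $rd|\ln d|$ is at most a constant times $\sqrt r$, so each has average $O(\epsilon)$.

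Since $\langle d\rangle\to0$, Eq. 16 at $z=1$ has a solution with $u-w\to0$ and $\Lambda\to\alpha$. Thus $x_{\rm B}<1$, and $|u(z)|\le(1+\alpha)/2$ on $\mathrm{Re}\,z\ge1$.

Uniformly on this half-plane, $(z-u)/(z-ud)=1+O(e^{-r})$. Also

$$zr-dv=(z-1)r-\theta d+re^{-r}-d\ln d.$$

The entries $a_{jk}$ of the averaged matrix in Eq. 8 therefore satisfy

$$a_{11}=1+O(\epsilon\ln c),\qquad a_{21}=O(\ln c),$$
$$(z-u)a_{12}=O(|z-1|+\epsilon),\qquad (z-u)a_{22}=(z-1)(c+O(1))-\theta m+O(\epsilon).$$

Consequently,

$$c\,(z-u)\Delta(z)=(z-1)c-\theta m+o(|z-1|c+1).$$

For $\theta<0$, the leading term has modulus at least $\max(|z-1|c,|\theta|m)$, so $\Delta$ has no zero with $\mathrm{Re}\,z\ge1$. For $\theta>0$, we have $\Delta(1)<0$ and $\Delta(\infty)=1$, so there is a real zero above $1$. This proves Result 4.

### 4. Separating the mean and the recalled pattern

From now on, probabilistic statements hold w.o.p., and $C$ denotes constants independent of $N$. We take union bounds over patterns, neurons and polynomially fine nets in $z$ without further mention. It suffices to treat $\mu=1$, and we write $D=D_1$. This subsection applies to every $n>0$.

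All entries satisfy $|\ln R_{i\nu}|\le\ell:=(\ln N)^{2/3}$, so all rates, voltages and gains are at most $N^{o(1)}$ in magnitude. By Hoeffding's inequality, averages $\langle\cdot\rangle_N$ over the neurons of pattern 1 agree with the population averages in Eqs. 6–8 up to $O(N^{-1/3})$, for $n\le1$ and $\mathrm{Re}\,z\ge x_{\rm B}$.

Write $R=[\mathbf r,R']$ and $V=[\mathbf v,V']$. Let the $P-2$ columns of $O$ be an orthonormal basis of $\mathbf 1^\perp\subset\mathbb R^{P-1}$. Define

$$X=\frac{R'O}{\sqrt{c_{rr}N}},\qquad Y=\frac{(V'-bR')O}{\sqrt{c_{rr}N}},$$
$$Q=\frac1{\sqrt N}\Big[\mathbf 1,\ \frac{\mathbf r-m\mathbf 1}{\sqrt{c_{rr}}}\Big],\qquad Z=\frac1{\sqrt N}\Big[\omega\mathbf 1,\ \frac{\mathbf v-\langle v\rangle\mathbf 1}{\sqrt{c_{rr}}}\Big].$$

The matrices $X$ and $Y$ are independent of pattern 1. Their entries are centered and uncorrelated, with variances $1/N$ and $s^2/N$.

We have $\|X\|,\|Y\|\le C$, and the smallest singular value of $[Q,X]$ is at least $1/C$. For Gaussian entries these bounds are standard [19]. They transfer to our entries by the first comparison theorem in Appendix A. For the lower bound, apply it to $\begin{pmatrix}I&X_\perp\\X_\perp^T&0\end{pmatrix}$, where $X_\perp$ is $X$ projected orthogonally to $Q$, and use $Q^TQ\to I$.

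Now change basis among the patterns. Let $\mathbf e=\mathbf 1/(P-1)$ and

$$\Theta=\frac1{\sqrt N}\begin{pmatrix}0&c_{rr}^{-1/2}&0\\ \mathbf e/m&-c_{rr}^{-1/2}\mathbf e&c_{rr}^{-1/2}O\end{pmatrix}.$$

This matrix is invertible and has norm $O(N^{-1/2})$. In operator norm,

$$\hat R:=R\Theta=[Q,X]+O(N^{-1/3}),\qquad \hat V:=V\Theta=[Z,\,bX+Y]+O(N^{-1/3}). \tag{19}$$

Equation 3 is unchanged when $(R,V)$ is replaced by $(\hat R,\hat V)$.

It remains to evaluate $\Gamma$ for the zero-diagonal rule. Let $R_j,V_j$ be the $j$th rows, written as column vectors, and let $S_j=(R^TR-R_jR_j^T)^{-1}$. The Sherman–Morrison formula gives

$$\Gamma_{jj}=V_j^TS_jR_j,\qquad \frac{\Pi_{jj}}{1-\Pi_{jj}}=R_j^TS_jR_j.$$

Equation 19 for $N-1$ neurons, together with $\|\Theta^T\mathbf 1\|=O(N^{-1/2})$, shows that $\|S_j\|$ and $\mathbf 1^TS_j\mathbf 1$ are $O(1/N)$.

The matrix $S_j$ is independent of row $j$. A quadratic form in i.i.d. centered variables with finite moments deviates from its mean by at most a constant times the Frobenius norm, in every $L^q$ [20, Lemma B.26]. By polarization, the two forms above equal $bc_{rr}\mathrm{Tr}\,S_j$ and $c_{rr}\mathrm{Tr}\,S_j$, up to $O(N^{-1/3})$.

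The traces for different $j$ differ by $O(1/N)$, and $\sum_j\Pi_{jj}=P$. Hence $\Pi_{jj}=\alpha+O(N^{-1/3})$ and $\Gamma_{jj}=\gamma+O(N^{-1/3})$.

For both rules we conclude that $\|W-\tilde W\|=O(N^{-1/3})$. Here $\tilde W$ is defined by $\tilde WQ=Z$, by $\tilde WX=bX+Y$, and by acting as $-\gamma$ on the orthogonal complement of $[Q,X]$.

### 5. Resolvent and outliers

To solve $(z-D\tilde W)\mathbf x=\mathbf f$, write $\mathbf x=\mathbf q+X\mathbf y+Q\mathbf y'$ with $X^T\mathbf q=0$ and $Q^T\mathbf q=0$. The equation becomes

$$\mathcal L\begin{pmatrix}\mathbf x\\\mathbf q\\\mathbf y\end{pmatrix}=\begin{pmatrix}\mathbf f\\0\\0\end{pmatrix}+\mathcal U\mathbf y',\qquad Q^T\mathbf q=0, \tag{20}$$

where

$$\mathcal L=\begin{pmatrix}z-bD&\beta D&-DY\\ I&-I&-X\\0&-X^T&0\end{pmatrix},\qquad \mathcal U=\begin{pmatrix}D(Z-bQ)\\Q\\0\end{pmatrix}.$$

With $k=(b-u)/\beta$, define

$$M=\left[(z-uD)^{-1}\begin{pmatrix}I&k\beta D\\kI&-k(z-bD)\end{pmatrix}\right]\oplus\frac{1-k}{\alpha k}I.$$

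Let $\Lambda_N$ denote Eq. 7 with the average taken over neurons.

**Lemma 1.** *Let $2\le B\le N^\delta$ for a sufficiently small constant $\delta$, and write $\simeq$ for equality up to $O(B^CN^{-1/7})$. Suppose that $z$ and $u$ depend only on pattern 1, and that:*

- *Eq. 6 holds for $\langle\cdot\rangle_N$ in the sense of $\simeq$;*
- *$\Lambda_N\le1-1/B$;*
- *$|z|$, $|u|$, $\|D\|$, $\|(z-uD)^{-1}\|$, $|k|^{-1}$ and $|1-k|^{-1}$ are at most $B$.*

*Then $\|\mathcal L^{-1}\|\le CB^C$. For bounded vectors $\mathbf a,\mathbf a'$ depending only on pattern 1, and for each neuron $i$,*

$$\mathbf a^*\mathcal L^{-1}\mathbf a'\simeq\mathbf a^*M\mathbf a',\qquad \|(\mathcal L^{-1})_{31}D\mathbf e_i\|^2\simeq\frac{|1-k|^2|\tilde d_i|^2}{\alpha(1-\Lambda_N)}. \tag{21}$$

The proof is in Appendix A. The last condition in Eq. 20 gives

$$\mathcal E\mathbf y'=-Q^T(\mathcal L^{-1})_{21}\mathbf f,\qquad \mathcal E:=(0,Q^T,0)\mathcal L^{-1}\mathcal U\simeq-k\,Q^T(z-uD)^{-1}(zQ-DZ). \tag{22}$$

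Thus $z$ is an eigenvalue of $D\tilde W$ exactly when $\det\mathcal E(z)=0$. For $n\le1$, row and column operations identify $\det\mathcal E\simeq k^2\Delta(z)$. If also $|\Delta|\ge1/B$, then Eqs. 20 and 22 bound the resolvent of $D\tilde W$. By Methods 4, the bound passes to $DW$:

$$\|(z-DW)^{-1}\|\le CB^C. \tag{23}$$

For $\mathrm{Re}\,z\ge1+\lambda+\eta$ and $|z|\le2\|DW\|\le C$, Methods 1 allows a constant $B$. Hence $\lambda_1\le\lambda+\eta$.

If $\Delta$ has a zero to the right of $x_{\rm B}$, draw a small circle around it. By Rouché's theorem, $D\tilde W$ has an eigenvalue inside. The resolvent stays bounded on the circle along the segment from $\tilde W$ to $W$, so $DW$ has one too.

This proves Result 1 when $\lambda>x_{\rm B}-1$. Appendix B supplies the lower bound when $\lambda=x_{\rm B}-1$.

### 6. Supralinear neurons

Let $n>1$, and let neuron $i$ have the largest gain $d_*$ in pattern 1. Let $r_N$ be the rate exceeded with probability $\ln^2N/N$. Some rate exceeds $r_N$, so $d_*\to\infty$.

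The gain is increasing and asymptotic to $nr^{1-1/n}$. Every neuron with $d_j>d_*/4$ therefore has a rate above $r_N/C$, an event of probability $N^{-1+o(1)}$. By Chernoff's bound, there are $N^{o(1)}$ such neurons.

For the pseudo-inverse rule, set $x_0=wd_*$ and $h=1$. For the zero-diagonal rule, set $x_0=\sqrt{\gamma b\langle d\rangle d_*}$ and $h=2$. Define

$$G_0=\frac1N\sum_{d_j\le d_*/4}\frac{d_j}{z-ud_j}.$$

For $|z-x_0|\le x_0/4$ and $|u|\le2x_0/d_*$, every term has $|ud_j/z|\le2/3$, so $zG_0=\langle d\rangle+o(1)$. The map $u\mapsto w+(u+\gamma)(b-u)G_0$ is then a contraction of this disc of $u$ values. Its fixed point is analytic in $z$, and

$$\phi(z):=\frac z{u(z)}=d_*\,(z/x_0)^h\,(1+o(1)).$$

Thus $\phi$ is univalent on $|z-x_0|\le x_0/8$, and equals $d_*$ at a point $x_1=x_0(1+o(1))$.

Choose a circle around $d_*$, with radius in $[1/2,1]$, whose distance from every $d_j$ is at least $N^{-o(1)}$. Let $\mathcal C$ be its preimage under $\phi$. On $\mathcal C$ we have $|z-ud_j|=|u||\phi-d_j|\ge N^{-o(1)}$, so the omitted neurons change all averages by $N^{-1+o(1)}$. Also $\Lambda_N\to\alpha$ and $k\to1-\alpha$.

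Lemma 1 therefore applies with $B=N^{o(1)}$, and Eq. 22 gives $\mathcal E\to-(1-\alpha)I$. The entries of $Q$ are at most $N^{-1/2+o(1)}$, so $\mathbf f=\mathbf e_i$ gives $\mathbf y'\simeq0$. Consequently,

$$\frac1{2\pi\mathrm i}\oint_{\mathcal C}\big[(z-DW)^{-1}\big]_{ii}\,dz\simeq\frac1{2\pi\mathrm i}\oint_{\mathcal C}\frac{dz}{z-u(z)d_*}=\frac1{u(x_1)\phi'(x_1)}\to\frac1h.$$

The integral is nonzero, so $\mathcal C$ encloses an eigenvalue of $DW$. This proves Result 3.

## Appendix A: Proof of Lemma 1

**Comparison with a free model.** Let $\mathcal H$ be a self-adjoint matrix of dimension $N'$, equal to a deterministic matrix plus independent centered summands of norm at most $R_0$. Let $\mathcal H_{\rm G}=A_0+\sum_jg_jA_j$ be the Gaussian matrix with the same mean and covariance. Let $\mathcal H_{\rm free}=A_0\otimes1+\sum_jA_j\otimes s_j$, with free semicircular variables $s_j$. Write $\sigma_0^2=\|\sum_jA_j^2\|$, and let $v_0^2$ be the norm of the covariance matrix of the entries. We use two theorems, valid for every $t>0$.

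- [13, Theorem 2.6] Except with probability $N'e^{-t}$, the spectra of $\mathcal H$ and $\mathcal H_{\rm G}$ are within Hausdorff distance $C(v_0t^{1/2}+R_0^{1/3}\sigma_0^{2/3}t^{2/3}+R_0t)$.
- [14, Theorem 2.1] Except with probability $e^{-t}$, the spectrum of $\mathcal H_{\rm G}$ lies within $C(v_0^{1/2}\sigma_0^{1/2}\ln^{3/4}N'+v_0t^{1/2})$ of the spectrum of $\mathcal H_{\rm free}$.

We condition on pattern 1 and apply these to Hermitian dilations of square matrices $\mathcal A$ whose random blocks are $X$, $DY$ and their transposes. The summands are the contributions of the individual entries $R_{i\nu}$.

Conditioning on $|\ln R_{i\nu}|\le\ell$ preserves independence. It changes means and covariances by less than any power of $N$, which an affine correction of the same size removes. Then $\sigma_0=N^{o(1)}$ and $R_0,v_0\le N^{-1/2+o(1)}$. Taking $t=\ln^2N$ gives

$$\|\mathcal A^{-1}\|^{-1}\ge\|\mathcal A_{\rm free}^{-1}\|^{-1}-N^{-1/7}. \tag{24}$$

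This inequality also controls matrix elements. Suppose that $\|\mathcal A_{\rm free}^{-1}\|\le CB^C$, and that the operator $\mathbf a^*\mathcal A_{\rm free}^{-1}\mathbf a'$ is within $e$ of a scalar $t_0$ in norm. Consider

$$\begin{pmatrix}\mathcal A&\mathbf a'\\\mathbf a^*&t\end{pmatrix}.$$

By Schur complementation, its free version has an inverse of norm at most $CB^C/e'$ whenever $|t-t_0|\ge e+e'$ and $0<e'\le1$. The random version is singular at $t=\mathbf a^*\mathcal A^{-1}\mathbf a'$. Applying Eq. 24 over a net in $t$ yields

$$|\mathbf a^*\mathcal A^{-1}\mathbf a'-t_0|\le e+O(B^CN^{-1/7}). \tag{25}$$

**Inverting the free model.** In the Gaussian version of $\mathcal L$, the matrices $X$ and $Y$ are independent with i.i.d. entries. The coefficient $A_0$ is $\mathcal L$ at $X=Y=0$. The other coefficients $A_j$ are

$$-N^{-1/2}\big(\mathbf e_{2i}\mathbf e_{3\nu}^T+\mathbf e_{3\nu}\mathbf e_{2i}^T\big)\qquad\text{and}\qquad -N^{-1/2}s\,d_i\,\mathbf e_{1i}\mathbf e_{3\nu}^T,$$

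where the first subscript labels the block. We identify $(P-2)/N$ with $\alpha$, at a cost of $O(1/N)$.

Let $\mathcal P_2,\mathcal P_3$ be the projections onto the second and third blocks. Since $M$ does not connect the third block to the others,

$$\sum_jA_jMA_j=\frac{\mathrm{Tr}M_{33}}N\,\mathcal P_2+\frac{\mathrm{Tr}M_{22}}N\,\mathcal P_3.$$

Direct inversion of $M$ then gives $M^{-1}\simeq A_0-\sum_jA_jMA_j$. The third diagonal block of this identity is Eq. 6.

Represent $s_j=\mathsf c_j+\mathsf c_j^*$ by creation operators on the full Fock space, so that $\mathsf c_j^*\mathsf c_l=\delta_{jl}$. Put $L=\sum_jA_j\otimes\mathsf c_j$ and $L'=\sum_jA_j\otimes\mathsf c_j^*$. Then $L'ML=\sum_jA_jMA_j$, and

$$\mathcal L_{\rm free}\simeq(I+L'M)\,M^{-1}(I+ML). \tag{26}$$

For a matrix $F$, let $\mathcal S(F)=(ML)^*F(ML)=\sum_jA_j^TM^*FMA_j$. Then $\|(ML)^j\|^2=\|\mathcal S^j(I)\|$. The matrix $\mathcal S(I)$ is a combination of $\mathcal P_2$ and $\mathcal P_3$, and

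$$\mathcal S(\mathcal P_3)=\alpha|M_{33}|^2\,\mathcal P_2,\qquad \mathcal S(\mathcal P_2)=\big\langle|M_{22}|^2+s^2d^2|M_{21}|^2\big\rangle_N\,\mathcal P_3. \tag{27}$$

The product of these two multipliers is $\Lambda_N$. Hence $\|(ML)^j\|\le CB^C\Lambda_N^{j/4}$.

The map $F\mapsto(L'M)F(L'M)^*$ obeys the same relations, with $\mathcal P_2$ replaced by $s^2D^2\oplus I\oplus0$. So the same bound holds for $(L'M)^j$. Both outer factors in Eq. 26 are therefore invertible by Neumann series. This gives $\|\mathcal L_{\rm free}^{-1}\|\le CB^C$, and Eq. 24 gives the first claim of the lemma.

For unit vectors, $\sum_j|\mathbf a^*A_j\mathbf a'|^2\le CB^2/N$. Hence $\|\mathbf a^*L\|$ and $\|L'\mathbf a'\|$ are $O(BN^{-1/2})$. It follows that

$$\mathcal L_{\rm free}^{-1}\mathbf a'\simeq(I+ML)^{-1}M\mathbf a',\qquad \mathbf a^*\mathcal L_{\rm free}^{-1}\mathbf a'\simeq\mathbf a^*M\mathbf a'.$$

Equation 25 now gives the first part of Eq. 21.

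For the second part, take $\mathbf a=(D\mathbf e_i,0,0)$ and expand both Neumann series. Terms with unequal powers of $ML$ begin or end with one of the small factors just bounded. By Eq. 27, the remaining terms give

$$\mathbf a^*(\mathcal L_{\rm free}^{-1})^*\mathcal P_3\mathcal L_{\rm free}^{-1}\mathbf a\simeq\sum_{j\ge0}(M\mathbf a)^*\mathcal S^j(\mathcal P_3)M\mathbf a=\frac{\alpha|M_{33}|^2|k\tilde d_i|^2}{1-\Lambda_N}.$$

Finally, apply Eq. 25 to $\begin{pmatrix}\mathcal P_3&\mathcal L^*\\\mathcal L&0\end{pmatrix}$, whose inverse has lower right block $-(\mathcal L^{-1})^*\mathcal P_3\mathcal L^{-1}$. This completes the proof.

## Appendix B: Eigenvalues reach the bulk edge

A large resolvent does not by itself imply a nearby eigenvalue of a non-normal matrix. We therefore construct a spectral statistic that would be exponentially small if no eigenvalue reached the edge, and show that it is too sensitive to a single pattern entry to be so small.

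Let $n\le1$ and $\lambda=x_{\rm B}-1$. The analytic function $\Delta$ has no zeros to the right of $x_{\rm B}$, and only zeros of finite order on the boundary. Equation 23 and contour integration give a constant $p\ge1$ such that

$$\sup_{\mathrm{Re}\,z\ge x_{\rm B}+\varepsilon}\|(z-DW)^{-1}\|\le C\varepsilon^{-p},\qquad \|e^{tDW}\|\le C\varepsilon^{-p}e^{(x_{\rm B}+\varepsilon)t}. \tag{28}$$

These hold for $t\ge0$ and $\varepsilon_0\le\varepsilon\le1$, where $\varepsilon_0=N^{-\delta'}$. We choose $\delta'>0$ so small that all errors denoted by $\simeq$ vanish and $\varepsilon_0^{-p-1}\le N^{1/8}$. Define

$$z_0=x_{\rm B}+2\varepsilon_0,\qquad t_0=\varepsilon_0^{-1/(4p+4)},\qquad \Phi=\int_{t_0}^\infty e^{-z_0t}\,\mathrm{Tr}\,e^{tDW}\,\frac{dt}t.$$

If $\lambda_1\le\lambda-\eta$, then $|\Phi|\le Ne^{-\eta t_0}/\eta$. This is at most $e^{-N^a}$ for some constant $a>0$.

**Analytic dependence on one entry.** Using pattern 1 only, choose a neuron $i$ with $d_i\ge\langle d\rangle/2$. For $\nu\ne1$, treat $R_{i\nu}$ and $V_{i\nu}$ as independent complex variables of modulus at most $N^{1/8}$, keeping transposes in Eq. 3.

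The matrices $\hat R$ and $\hat V$ then move by $O(N^{-3/8})$. So does $W$, because $\hat R$ is well conditioned and the numbers $1-\Pi_{jj}$ are bounded below. Equation 28 survives at $\varepsilon=\varepsilon_0$. Thus $\Phi$ is analytic on this bidisc and bounded there by $N^2$.

**A nonvanishing derivative.** Differentiating Eq. 3 gives $\partial W/\partial V_{i\nu}=\mathbf e_i\mathbf e_\nu^TR^\dagger\mathcal J$. Here $\mathcal J=I$ for the pseudo-inverse rule, and $\mathcal J=I-\mathbf e_i\mathbf e_i^T(I-\Pi)/(1-\Pi_{ii})$ for the zero-diagonal rule. Hence

$$\frac{\partial\Phi}{\partial V_{i\nu}}=\big[R^\dagger\mathcal J(\mathbf x-\mathbf x_0)\big]_\nu,$$

where

$$\mathbf x=(z_0-DW)^{-1}D\mathbf e_i,\qquad \mathbf x_0=\int_0^{t_0}e^{-z_0t}e^{tDW}D\mathbf e_i\,dt.$$

Equation 28 with $\varepsilon=1/t_0$ gives $\|\mathbf x_0\|\le Ct_0^{p+1}=C\varepsilon_0^{-1/4}$.

Now take $\mathbf f=D\mathbf e_i$ in Eq. 20. The entries of $Q$ are at most $N^{-1/2+o(1)}$, so Eq. 22 gives $\mathbf y'\simeq0$. Equation 21 then gives

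$$[(I-\Pi)\mathbf x]_i\simeq q_i\simeq k\tilde d_i=O(1),\qquad \|\mathbf y\|\ge C^{-1}\varepsilon_0^{-1/2}.$$

In particular, $\|\mathcal J\mathbf x-\mathbf x\|\le C$.

The matrix $K=\sqrt{c_{rr}N}\,(0,O^T)R^\dagger$ consists of the last $P-2$ rows of $\hat R^\dagger$. It is bounded and satisfies $K\mathbf x\simeq\mathbf y$. Therefore $\|K\mathcal J(\mathbf x-\mathbf x_0)\|\ge1$ for large $N$, and

$$|\partial\Phi/\partial V_{i\nu}|\ge(CN)^{-1}\quad\text{for some }\nu\ne1. \tag{29}$$

**Anticoncentration.** The last step uses classical propagation of smallness for analytic functions.

**Lemma 2.** *Fix $a,A>0$. Let $F$ be analytic and bounded by $1$ on the bidisc of radius $N^{1/8}$, and put $f(t)=F(e^t,\psi(e^t))$. Suppose that $|f|\le e^{-N^a}$ on a subset of $[-\ell,\ell]$ of measure at least $N^{-A}$. Then, for $N$ large enough independently of $F$, we have $|\partial_2F(e^t,\psi(e^t))|\le N^{-4}$ for all $|t|\le\ell$.*

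*Proof.* By Eq. 2, $f$ is analytic and bounded by $1$ for $|\mathrm{Re}\,t|\le\ell+1$ and $|\mathrm{Im}\,t|\le h_0:=\min(1,n\pi/4)$.

Some interval of length $h_0/10$ contains measure at least $N^{-A-1}$ of the given subset. Choose $J=\lfloor N^{a/2}\rfloor$ points of the subset in this interval, separated by at least $N^{-A-a-2}$, and interpolate $f$ at these points.

Consider the disc of radius $h_0/10$ about the midpoint of the interval. On it, the Lagrange polynomial is bounded by $Je^{-N^a}N^{(A+a+2)J}\le2^{-J}$. Hermite's remainder formula, on the concentric circle of radius $h_0$, bounds the interpolation error by $2^{-J}$ as well. Applying the three-circles theorem along a chain of $O(\ell)$ discs gives

$$|f|\le\exp(-Je^{-C\ell})\le e^{-N^{a/3}}\quad\text{on }[0,1].$$

Let $F_0$ be the Taylor polynomial of $F$ at the origin, of total degree $40$. For arguments of size $N^{o(1)}$, Cauchy's estimates bound $F-F_0$ and its first derivatives by $N^{-5+o(1)}$. Thus $|F_0(r,\psi(r))|\le N^{-5+o(1)}$ on $[1,e]$.

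The functions $r^j\psi(r)^l$ are linearly independent on $[1,e]$. Indeed, a polynomial relation $\mathcal Q(r,\psi(r))=0$ would extend to all $r>0$. After dividing by a power of $r$, we may assume $\mathcal Q(0,\cdot)\not\equiv0$. As $r\to0$, the function $\psi$ diverges logarithmically, so the relation would force $\mathcal Q(0,\psi(r))\to0$. This is impossible for a nonzero polynomial.

By equivalence of norms in finite dimension, all coefficients of $F_0$ are at most $N^{-5+o(1)}$. The same bound follows for $\partial_2F$ at arguments of size $N^{o(1)}$. ∎

To finish, fix $\nu\ne1$ and condition on every entry except $R_{i\nu}$. This determines $F=\Phi/N^2$ as a function on the bidisc, and determines whether it is analytic and bounded by $1$ there.

When it is, Lemma 2 leaves two possibilities. Either Eq. 29 fails for this $\nu$ whenever $|\ln R_{i\nu}|\le\ell$, or $|\Phi|\le e^{-N^a}$ holds only for a set of such values of $\ln R_{i\nu}$ of measure less than $N^{-A}$.

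The density of $\ln R_{i\nu}$ is bounded. A union bound over $\nu$ therefore shows that $\lambda_1\le\lambda-\eta$ has probability $O(N^{1-A})$ for every $A$. This completes the proof of Result 1.
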